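\documentclass[12pt, a4paper, oneside]{amsart}
\usepackage{amsmath, amsthm, amssymb, geometry}
\usepackage{hyperref}
\usepackage[shortlabels, inline]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\B{\mathbb{B}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\renewcommand\P{\mathbb{P}}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}

\newcommand{\der}{\mathrm{d}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Oka complements of null sets and tameness]{Oka complements of null sets \\ and the critical growth for tameness}
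\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed set in $\C^{n}\ (n>1)$ of vanishing $(2n-2)$-dimensional Hausdorff measure has an Oka complement whenever some open complex cone contains only $O(r^{2n})$ of its points of norm at most $r$.
The theorem applies to all tame closed countable sets, whatever their derived sets.
Discrete sets satisfying the growth condition are shown to be tame, so that every uniformly separated set is tame.
Both exponents are optimal.
In particular, there is a discrete set with at most $r^{2n+o(1)}$ points of norm at most $r$ for which neither the complement nor the blowup is Oka.
\end{abstract}

\maketitle

%
%

\section{Introduction}

An \emph{Oka manifold} is a complex manifold $Y$ with the following Runge property: for every compact convex set $K\subset\C^{m}\ (m\in\N)$, each map to $Y$ which is holomorphic near $K$ is a uniform limit on $K$ of entire maps $\C^{m}\to Y$.
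Our general reference for these manifolds is \cite{Forstneric2017}.

How large can a closed set $S\subset\C^{n}\ (n>1)$ be if its complement is to remain Oka?
There are restrictions both on its dimension and on its density at infinity.
Two parallel hyperplanes are already too large, by Picard's theorem.
So are certain discrete sets, since Rosay and Rudin found one which meets the image of every nondegenerate holomorphic map $\C^{n}\to\C^{n}$ \cite[Theorem 4.5]{Rosay1988}.
The customary way to exclude the second phenomenon is to assume tameness.
Tame discrete sets have Oka complements by Forstneri\v{c} and Prezelj \cite[Theorem 1.6]{Forstneric2002}, and Kusakabe extended this to tame closed countable sets whose derived set is discrete \cite[Theorem 1.2]{Kusakabe2020}.

We shall work with the following relaxation of tameness.
Here $N(S,r)$ is the number of points of $S$ of norm at most $r$, and discrete sets are always understood to be closed.

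\begin{definition}
\label{definition:quasi-tame}
A closed set $S\subset\C^{n}$ is \emph{quasi-tame} if there are an automorphism $\varphi\in\Aut\C^{n}$ and an open set $U\subset\P^{n}$ meeting the hyperplane at infinity such that
\begin{align*}
N(\varphi(S)\cap U,r)=O(r^{2n})\quad(r\to\infty).
\end{align*}
It is \emph{tame} if $\varphi$ and $U$ can be chosen so that $\varphi(S)\cap U=\emptyset$.
\end{definition}

For countable sets, this notion of tameness is the one in \cite{Kusakabe2020}.
Compact sets are tame.
A set is \emph{uniformly separated} if the distances between its points have a positive lower bound.
Such a set is quasi-tame, as one sees by comparing volumes, and so is its union with any closed subset of $\{(z',z_{n}):|z_{n}|\leq C(1+|z'|)\}$.

Since \cite{Kusakabe2020}, many Oka complements have been found under convexity assumptions.
Kusakabe treated compact polynomially convex sets, as well as closed polynomially convex subsets of $\{(z,w)\in\C^{n-2}\times\C^{2}:|w|\leq C(1+|z|)\}$ \cite{Kusakabe2024}.
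Further unbounded sets were treated by Forstneri\v{c} and Wold \cite{Forstneric2024}, and periodic ones by Du, Guo, Wang and Xie \cite{Du2026}.
Very recently, building on \cite{OpenAI2026}, An, Du, Guo, Wang and Xie proved that every strongly dominable manifold is Oka \cite{An2026} (see Theorem \ref{theorem:dominable}).
This turns our question into one about entire maps avoiding $S$, and we construct such maps with no convexity assumption.
We write $\cH^{s}$ for the $s$-dimensional Hausdorff measure.

\begin{theorem}
\label{theorem:main}
Let $S\subset\C^{n}\ (n>1)$ be a quasi-tame closed set with $\cH^{2n-2}(S)=0$.
Then $\C^{n}\setminus S$ is a union of domains biholomorphic to $\C^{n}$, and it is Oka.
\end{theorem}

Thus, in \cite[Theorem 1.2]{Kusakabe2020}, the hypothesis on the derived set can be dropped, countability can be replaced by a measure condition, and tameness by a growth condition.
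For tame $S$, the Oka property is only a short step from \cite{An2026}, because a generic line directed into $U$ misses $\varphi(S)$ together with all nearby lines.
The main difficulty comes from the points in $U$, which may be dense enough to meet every tube of constant width around a line.
For discrete sets, our method of avoiding these points gives more.

\begin{theorem}
\label{theorem:tame}
Every quasi-tame discrete set in $\C^{n}\ (n>1)$ is tame.
In particular, every discrete set $D$ with $N(D,r)=O(r^{2n})$, and hence every uniformly separated set, is tame.
\end{theorem}

The tameness of uniformly separated sets was asked about by Rosay and Rudin \cite{Rosay1988}.
Lattices were known to be tame by the work of Buzzard and Lu \cite{Buzzard2000} and Buzzard \cite{Buzzard2003}.
To our knowledge, the best criterion in terms of growth alone was Winkelmann's theorem \cite{Winkelmann2008} that $D$ is tame if $\sum_{a\in D\setminus\{0\}}|a|^{-(2n-2)}<\infty$.
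His condition forces $N(D,r)=o(r^{2n-2})$.

The condition $\cH^{2n-2}(S)=0$ in Theorem \ref{theorem:main} cannot be weakened to local finiteness of this measure, since two parallel hyperplanes form a tame set.
The next theorem shows that the exponent $2n$ cannot be raised either.
It is a quantitative form of the example of Rosay and Rudin (see also \cite{Gruman1991} for unavoidable sets).
We denote the Jacobian determinant of $f$ by $Jf$.

\begin{theorem}
\label{theorem:sharp}
For any $n>1$, there is a discrete set $D\subset\C^{n}$ with
\begin{align*}
N(D,r)=O\left(r^{2n}\exp\left((\log\log r)^{4n+2}\right)\right)
\end{align*}
such that every holomorphic map $f:\C^{n}\to\C^{n}$ with $Jf\not\equiv0$ takes a value in $D$ at some point where $Jf\neq0$.
\end{theorem}

We do not know what happens between the growth rates of Theorem \ref{theorem:tame} and Theorem \ref{theorem:sharp}.

The three theorems are proved in Section \ref{section:proof_theorem}.
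For the first two, we enlarge a polydisc step by step while keeping its image away from $S$.
At each step, a shear confines the uncontrolled part of the image to a set of small volume, and a random linear map close to the identity moves that set off $S$.
Holomorphic images of small volume go back to Rosay and Rudin \cite{Rosay1988,Rosay1993}, and generic linear maps were used for tameness by Winkelmann \cite{Winkelmann2008}.
The set in Theorem \ref{theorem:sharp} is random as well.

Section \ref{section:proof_corollary} contains two consequences.
The first extends the result of Kusakabe on blowups \cite[Theorem 1.3]{Kusakabe2020}.

\begin{corollary}
\label{corollary:blowup}
Let $S$ be as in Theorem \ref{theorem:main} and let $S'$ be its derived set.
Then the blowup $\Bl_{S\setminus S'}(\C^{n}\setminus S')$ is Oka.
\end{corollary}

The second identifies one critical exponent for three problems on discrete sets.

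\begin{corollary}
\label{corollary:exponent}
For $n>1$ and $\alpha>0$, each of the following statements is true if and only if $\alpha\leq2n$.
\begin{enumerate}
	\item Every discrete set $D\subset\C^{n}$ with $N(D,r)=O(r^{\alpha})$ is tame.
	\item Every such set has an Oka complement $\C^{n}\setminus D$.
	\item Every such set has an Oka blowup $\Bl_{D}\C^{n}$.
\end{enumerate}
\end{corollary}

The preprint \cite{An2026} enters only in the last assertion of Theorem \ref{theorem:main} and in Corollary \ref{corollary:blowup}.
The other results are independent of it.

%
%

\section{Proofs of the Theorems}
\label{section:proof_theorem}

We begin with the criterion that converts entire maps into the Oka property.

\begin{theorem}[{\cite[Theorem 1.4]{An2026}}]
\label{theorem:dominable}
A complex manifold $Y$ of dimension $n$ is Oka if and only if for every $y\in Y$ there is a holomorphic map $F:\C^{n}\to Y$ such that $F(0)=y$ and $\der F_{0}$ is invertible.
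\end{theorem}

From now on $n>1$.
We write $z=(z',z_{n})$ and $\pr'(z)=z'$ for $z\in\C^{n}$, and $\vol$ for the Lebesgue measure.
The open ball in $\C^{n}$ and the open disc in $\C$ of radius $r$ about the origin are denoted by $\B_{r}$ and $\Delta_{r}$.
All polydiscs are centered at the origin.

Two classical consequences of the theorems of Hurwitz and Rouch\'e will be used freely.
Suppose that injective holomorphic maps $G_{k}:\Omega\to\C^{n}$ on a domain $\Omega\subset\C^{n}$ converge locally uniformly to $G$, and that $JG\not\equiv0$.
First, $G$ is injective.
Second, each compact subset of $G(\Omega)$ lies in $G_{k}(\Omega)$ for large $k$, and $G_{k}^{-1}\to G^{-1}$ uniformly on it.

Let $\cF$ be the set of maps $F:\C^{n}\to\C^{n}$ such that $F$ is a locally uniform limit of automorphisms, $F(0)=0$, and $JF$ is a nonzero constant.
These maps are injective.
For $\theta>0$, set
\begin{align*}
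V_{\theta}=\{z\in\C^{n}:|z'|\leq\theta(1+|z_{n}|)\}.
\end{align*}
If $\theta\leq1$, then $|z|\leq2(1+|z_{n}|)$ on $V_{\theta}$.
Hence a linear map $A$ satisfies
\begin{align}
\label{equation:cone}
A(V_{\theta})\subset V_{(\theta+2\delta)/(1-2\delta)}\quad\text{if }\|A-I\|\leq\delta<1/2.
\end{align}
Our starting map is the usual parametrization of an attracting basin.

\begin{lemma}
\label{lemma:basin}
There is a map $\Phi\in\cF$ with $\Phi(\C^{n})\subset V_{1/2}$.
\end{lemma}

\begin{proof}
Consider the automorphism
\begin{align*}
H(z)=\left(z_{1}^{2}+z_{2}/2,\ldots,z_{n-1}^{2}+z_{n}/2,\ z_{1}/2\right),
\end{align*}
which has constant Jacobian, and let $\Omega$ be the basin of its fixed point $0$.
All eigenvalues $\lambda$ of $\Lambda=\der H_{0}$ have modulus $1/2$, so that $\max|\lambda|^{2}<\min|\lambda|$.
Under this condition, $\Lambda^{-k}\circ H^{k}$ converges locally uniformly on $\Omega$ to a biholomorphic map $\Omega\to\C^{n}$ \cite[Theorem 9.1]{Rosay1988}.
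Its inverse $\Phi_{0}=\lim_{k}H^{-k}\circ\Lambda^{k}$ belongs to $\cF$.

Put $M(z)=\max_{j<n}|z_{j}|$ and suppose that $M(z)\geq\max\{3,|z_{n}|\}$.
Then $M(H(z))\geq M(z)^{2}-M(z)/2\geq2M(z)$, while the last coordinate of $H(z)$ has modulus at most $M(z)/2$.
So $H(z)$ satisfies the same inequality as $z$, and the orbit of $z$ is unbounded.
It follows that $\Omega\subset V_{3\sqrt{n}}$.
We obtain $\Phi$ by composing $\Phi_{0}$ with $z\mapsto(z'/(6\sqrt{n}),z_{n})$.
\end{proof}

The growth condition is exploited through the following lemma.
The point is that $\eta$ depends neither on the shape nor on the position of $W$.

\begin{lemma}
\label{lemma:averaging}
Let $D\subset\C^{n}\setminus\{0\}$ satisfy $N(D,r)=O(r^{2n})$.
For any $\delta>0$ there is $\eta>0$ with the following property.
If $W\subset\C^{n}$ is a Borel set with $\vol(W)<\eta$, then $A(W)\cap D=\emptyset$ for some $A\in\GL_{n}(\C)$ with $\|A-I\|<\delta$.
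\end{lemma}

\begin{proof}
We may assume that $\delta<1$.
Since $0\notin D$, there is $C>0$ such that $N(D,r)\leq Cr^{2n}$ for all $r>0$.
Let $X$ be a random matrix, uniformly distributed in the ball of radius $\delta/2$ about $0$ for the Hilbert--Schmidt norm.
The first column of $X$ has a density bounded by some $c=c(n,\delta)$, and the distribution of $X$ is invariant under right multiplication by unitary matrices.
Hence, for $a\neq0$, the vector $(I+X)a$ has a density which is at most $c|a|^{-2n}$ and vanishes outside $\{w:|w-a|\leq|a|/2\}$.
The expected number of points $a\in D$ with $(I+X)a\in W$ is therefore at most
\begin{align*}
c\int_{W}\ \sum_{a\in D,\ |w-a|\leq|a|/2}|a|^{-2n}\,\der\vol(w).
\end{align*}
Each $a$ in the sum satisfies $2|w|/3\leq|a|\leq2|w|$, so the sum is at most $3^{2n}C$.
If $\vol(W)<\eta=(3^{2n}cC)^{-1}$, the expectation is less than $1$, and some $X$ satisfies $(I+X)(D)\cap W=\emptyset$.
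The matrix $A=(I+X)^{-1}$ is as required, because $\|A-I\|\leq\|X\|/(1-\|X\|)<\delta$.
\end{proof}

The next lemma supplies the sets of small volume.
It is essential that $L$ is chosen before $\eta$.

\begin{lemma}
\label{lemma:shear}
Let $Q\subset\C^{n-1}$ be a closed polydisc, $0<r<R$, $P=\overline\Delta_{r}\times Q$ and $\widetilde P=\overline\Delta_{R}\times Q$.
Let $E\subset\C^{n}\setminus P$ be a discrete subset of $\C^{n}$ on which the first coordinate is injective.
Then there is a compact set $L\subset\C^{n}\setminus E$ such that for every $\eta>0$ some $\sigma\in\Aut\C^{n}$ satisfies
\begin{align*}
\sigma(0)=0,\quad J\sigma=1,\quad\sup_{P}|\sigma-\id|<\eta,\quad\vol(\sigma(\widetilde P)\setminus L)<\eta.
\end{align*}
\end{lemma}

\begin{proof}
We use coordinates $(\zeta,w)\in\C\times\C^{n-1}$.
After increasing $R$, we may assume that no point of $E$ has $|\zeta|=R$.
Let $a_{1},\ldots,a_{l}$ be the first coordinates of the points of $E\cap\widetilde P$, so that $r<|a_{j}|<R$.
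Choose $b\in\C^{n-1}$ with $(Q+b)\cap Q=\emptyset$.
The only point of $E$ with $\zeta=a_{j}$ lies in $\{a_{j}\}\times Q$.
Hence there are mutually disjoint closed discs $X_{j}\subset\Delta_{R}\setminus\overline\Delta_{r}$ centered at $a_{j}$ such that $X_{j}\times(Q+b)$ misses $E$.
The compact set
\begin{align*}
L_{0}=\left(\left(\overline\Delta_{R}\setminus\bigcup_{j}X_{j}^{\circ}\right)\times Q\right)\cup\bigcup_{j}\left(X_{j}\times(Q+b)\right)
\end{align*}
misses $E$.
Let $L$ be a compact neighborhood of $L_{0}$ which also misses $E$.

Now fix $\eta>0$.
Let $\Gamma$ be the union of the circles $\partial X_{j}$ and of radial segments joining each of them outwards to $\partial\Delta_{R}$.
This compact set has area zero and is disjoint from $\overline\Delta_{r}$.
For small $s>0$, its open $s$-neighborhood $\Theta$ is still disjoint from $\overline\Delta_{r}$ and satisfies $\vol(\Theta\times Q)<\eta$.
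Every component of $\Theta$ meets $\C\setminus\overline\Delta_{R}$, so the compact set $X=\overline\Delta_{R}\setminus\Theta$ has connected complement.
The characteristic function of $\bigcup_{j}X_{j}$ is locally constant near $X$.
By Runge's theorem, it can be approximated uniformly on $X$ by polynomials $h$, and we can arrange that $h(0)=0$.

Set $\sigma(\zeta,w)=(\zeta,w+h(\zeta)b)$.
If the approximation is good enough, then $\sup_{P}|\sigma-\id|<\eta$ and $\sigma(X\times Q)\subset L$.
Thus $\sigma(\widetilde P)\setminus L$ is contained in $\sigma(\Theta\times Q)$, whose volume equals $\vol(\Theta\times Q)<\eta$.
\end{proof}

Combining these two lemmas, we obtain the approximation result behind Theorem \ref{theorem:main} and Theorem \ref{theorem:tame}.

\begin{lemma}
\label{lemma:avoidance}
Let $S\subset\C^{n}$ be a closed set with $N(S\cap V_{1},r)=O(r^{2n})$, and let $P_{0}$ be a closed polydisc with $\Phi(P_{0})\cap S=\emptyset$, where $\Phi$ is as in Lemma \ref{lemma:basin}.
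Then $\Phi$ can be approximated uniformly on $P_{0}$ by maps $F\in\cF$ with $F(\C^{n})\cap S=\emptyset$.
\end{lemma}

\begin{proof}
The set $D=S\cap V_{1}$ is discrete and does not contain $0$.
For $F\in\cF$ and a closed polydisc $P$, call the pair $(F,P)$ \emph{admissible} if $F(P)\cap D=\emptyset$ and $F(\C^{n})\subset V_{\theta}$ for some $\theta<1$.
We claim that if $(F,P)$ is admissible and $\widetilde P$ is obtained from $P$ by increasing one radius, then $F$ can be approximated uniformly on $P$ by maps $\widetilde F$ such that $(\widetilde F,\widetilde P)$ is admissible.

After permuting the coordinates of the source, we may assume that the first radius is increased.
The set $E=F^{-1}(D)$ is discrete because $F$ is injective.
The linear forms which are not injective on $E$ lie in a countable union of hyperplanes.
Thus, replacing $F$ by $F\circ B$ for a generic $B\in\GL_{n}(\C)$ close to $I$, we may assume that the first coordinate is injective on $E$.
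Let $L$ be given by Lemma \ref{lemma:shear}.
The compact set $F(L)$ misses $D$.
In view of \eqref{equation:cone}, for every sufficiently small $\delta>0$ there is $\theta'<1$ such that
\begin{align*}
A(F(L))\cap D=\emptyset\quad\text{and}\quad A(V_{\theta})\subset V_{\theta'}\quad\text{whenever }\|A-I\|<\delta.
\end{align*}
Fix such a $\delta$ and take $\eta$ from Lemma \ref{lemma:averaging}.
Since $JF$ is constant, Lemma \ref{lemma:shear} provides $\sigma$, as close to the identity on $P$ as we wish, for which $W=F(\sigma(\widetilde P)\setminus L)$ has volume less than $\eta$.
Choose $A$ with $\|A-I\|<\delta$ and $A(W)\cap D=\emptyset$, and set $\widetilde F=A\circ F\circ\sigma\in\cF$.
Then $\widetilde F(\C^{n})\subset V_{\theta'}$, and $\widetilde F(\widetilde P)\subset A(F(L))\cup A(W)$ misses $D$.
As $\delta$ can be arbitrarily small, the claim follows.

Exhaust $\C^{n}$ by closed polydiscs $P_{0}\subset P_{1}\subset\cdots$, increasing one radius at a time.
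Starting from $F_{0}=\Phi$, the claim yields admissible pairs $(F_{k},P_{k})$ and positive numbers $\varepsilon_{0}\geq\varepsilon_{1}\geq\cdots$, with $\varepsilon_{0}$ as small as we wish, such that
\begin{align*}
\varepsilon_{k}<\dist(F_{k}(P_{k}),D),\quad\sup_{P_{k}}|F_{k+1}-F_{k}|\leq2^{-k-1}\varepsilon_{k}.
\end{align*}
The limit $F=\lim_{k}F_{k}$ satisfies $\sup_{P_{k}}|F-F_{k}|\leq\varepsilon_{k}$ for all $k$.
Hence its image lies in $V_{1}\setminus D=V_{1}\setminus S$.
Moreover, $F$ is a limit of automorphisms, it fixes $0$, and its Jacobian is constant.
This constant is nonzero if $\varepsilon_{0}$ is small, and then $F\in\cF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}]
Automorphisms preserve $\cH^{2n-2}$-null sets, so we may assume that $\varphi=\id$ in Definition \ref{definition:quasi-tame}.
Affine changes of coordinates extend to $\P^{n}$ and do not affect the growth condition.
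It is therefore enough to consider the point $0$, assuming that $0\notin S$.

The projection $\C^{n}\setminus\{0\}\to\P^{n-1}$ is locally Lipschitz and thus maps $S$ onto a set of measure zero.
Hence some complex line through $0$ misses $S$ and has its point at infinity in $U$.
We take this line as the $z_{n}$-axis.
Then $V_{\varepsilon}\cap\{|z_{n}|\geq R\}\subset U$ for some $\varepsilon,R>0$.
After decreasing $\varepsilon$, the compact set $V_{\varepsilon}\cap\{|z_{n}|\leq R\}$ misses $S$, and so $S\cap V_{\varepsilon}\subset U$.
Rescaling $z'$, we arrive at $N(S\cap V_{1},r)=O(r^{2n})$.

Lemma \ref{lemma:avoidance}, applied to a small polydisc $P_{0}$, now gives $F\in\cF$ with $F(\C^{n})\cap S=\emptyset$.
The domain $F(\C^{n})$ contains $0$ and is biholomorphic to $\C^{n}$.
This proves the first assertion, and the second follows from Theorem \ref{theorem:dominable}.
\end{proof}

To prove Theorem \ref{theorem:tame}, we have to pass from injective maps to automorphisms.
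The following criterion does this by exhausting the source and the target alternately, in the spirit of the push-out method (cf. \cite{Dixon1986} and \cite[\S4.4]{Forstneric2017}).

\begin{lemma}
\label{lemma:criterion}
Let $D\subset\C^{n}$ be a discrete set.
Suppose that for every compact set $K\subset\C^{n}$ there is $F\in\cF$ such that $K\subset F(\C^{n})$ and $D\cap F(\C^{n})$ is finite.
Then $\pr'(\varphi(D))$ is bounded for some $\varphi\in\Aut\C^{n}$.
In particular, $D$ is tame.
\end{lemma}

\begin{proof}
We first recall the standard fact that a finite set $Z\subset\C^{n}\setminus\overline\B_{r}$ can be moved into the $z_{n}$-axis by an automorphism arbitrarily close to the identity on $\overline\B_{r}$.
Take $r'>r$ with $Z\cap\overline\B_{r'}=\emptyset$, and let $a\in Z$.
Choose a linear form $\lambda$ which is injective on $Z$, is nonzero on the axis, and satisfies $|\lambda(a)|>\sup_{\overline\B_{r'}}|\lambda|$.
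There is $u\in\ker\lambda$ such that $a+u$ lies on the axis.
The shear
\begin{align*}
z\mapsto z+\left(\frac{\lambda(z)}{\lambda(a)}\right)^{q}\prod_{b\in Z\setminus\{a\}}\frac{\lambda(z)-\lambda(b)}{\lambda(a)-\lambda(b)}\cdot u
\end{align*}
sends $a$ to $a+u\notin\overline\B_{r'}$, fixes the other points of $Z$, and tends to the identity on $\overline\B_{r'}$ as $q\to\infty$.
It remains to repeat this for each point in turn.

Starting from $\varphi_{0}=\id$ and $r_{0}=1$, we now construct $\varphi_{j}\in\Aut\C^{n}$ and $r_{j}\geq r_{j-1}+1$ such that the compact sets $K_{j}=\varphi_{j}^{-1}(\overline\B_{r_{j}})$ satisfy, for $j\geq1$,
\begin{enumerate}[(a)]
	\item $K_{j-1}\cup\overline\B_{j}\subset K_{j}$,
	\item $|\varphi_{j}-\varphi_{j-1}|<2^{-j}$ on $K_{j-1}$, and
	\item $|\pr'\circ\varphi_{j}|<2^{-j}$ on $(D\cap K_{j})\setminus K_{j-1}$.
\end{enumerate}
Suppose that $\varphi_{j-1}$ and $r_{j-1}$ are given.
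Take $F$ for the compact set $K=K_{j-1}\cup\overline\B_{j}$, and write $F=\lim_{k}F_{k}$ with $F_{k}\in\Aut\C^{n}$.
Put $\Omega=F(\C^{n})$ and $E=D\cap\Omega$.
Applying the above fact to $Z=\varphi_{j-1}(E\setminus K_{j-1})$ and composing with $\varphi_{j-1}$, we get $\psi\in\Aut\C^{n}$ such that
\begin{align}
\label{equation:open}
|\psi-\varphi_{j-1}|<2^{-j}\text{ on }K_{j-1},\qquad|\pr'\circ\psi|<2^{-j}\text{ on }E\setminus K_{j-1}.
\end{align}
These inequalities are stable under small perturbations of $\psi$ on the compact set $K\cup E\subset\Omega$.
So we can fix $k$ for which they hold with $\psi$ replaced by the biholomorphic map
\begin{align*}
G=\psi\circ F_{k}\circ F^{-1}:\Omega\to\C^{n}.
\end{align*}
Choose $r_{j}\geq r_{j-1}+1$ with $G(K)\subset\B_{r_{j}}$.
As $l\to\infty$, the automorphisms $G_{l}=\psi\circ F_{k}\circ F_{l}^{-1}$ converge to $G$ locally uniformly on $\Omega$, and their inverses converge to $G^{-1}$ locally uniformly on $\C^{n}$.
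For large $l$, the map $\varphi_{j}=G_{l}$ thus satisfies the inequalities in \eqref{equation:open} as well as $K\subset\varphi_{j}^{-1}(\overline\B_{r_{j}})\subset\Omega$.
In particular $D\cap K_{j}\subset E$, and (a)--(c) follow.

By (a) and (b), $\varphi=\lim_{j}\varphi_{j}$ exists locally uniformly on $\C^{n}$, and $|\varphi-\varphi_{j}|\leq2^{-j}$ on $K_{j}$.
If $|y|\leq r_{j}-1$, then $x\mapsto x-\varphi(\varphi_{j}^{-1}(x))+y$ maps $\overline\B_{r_{j}}$ into itself, so $y\in\varphi(K_{j})$ by Brouwer's theorem.
Hence $\varphi$ is surjective.
It follows that $J\varphi\not\equiv0$, so $\varphi$ is also injective and $\varphi\in\Aut\C^{n}$.
By (c), we have $|\pr'\circ\varphi|\leq1$ on $D\setminus K_{0}$, and $D\cap K_{0}$ is finite.
Thus $\pr'(\varphi(D))$ is bounded, and the closure of $\varphi(D)$ in $\P^{n}$ has at most one point at infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:tame}]
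Let $D$ be a quasi-tame discrete set.
After applying an automorphism, we may assume that $N(D\cap U,r)=O(r^{2n})$ for a set $U$ containing $\{|z'|\leq2|z_{n}|,\ |z_{n}|\geq R\}$ with some $R>0$.
We check the hypothesis of Lemma \ref{lemma:criterion}.

Let $K\subset\C^{n}$ be compact and let $P_{0}$ be the closed unit polydisc.
Choose $t>0$ so small that $tK\subset\Phi(P_{0}^{\circ})$.
The set $t^{-1}V_{1}\setminus U$ is bounded, so it contains only finitely many points of $D$.
Therefore the closed set $S=tD\setminus\Phi(P_{0})$ satisfies $N(S\cap V_{1},r)=O(r^{2n})$.
Lemma \ref{lemma:avoidance} gives $F\in\cF$ whose image misses $S$, and we can take $F$ so close to $\Phi$ on $P_{0}$ that $tK\subset F(\C^{n})$.
The intersection $tD\cap F(\C^{n})$ lies in the compact set $\Phi(P_{0})$ and is hence finite.
So $t^{-1}F\in\cF$ has the required properties.
\end{proof}

For infinite $D$, the automorphism in Lemma \ref{lemma:criterion} makes the last coordinate proper on $\varphi(D)$.
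By \cite[Theorem 3.9]{Rosay1988}, a further automorphism then maps $\varphi(D)$ onto $\N\times\{0\}^{n-1}$, which is the original definition of tameness.

We turn to Theorem \ref{theorem:sharp}.
Put $m=4n+2$ and
\begin{align*}
v(z)=\frac{1}{2}\log(1+|z|^{2}),\quad\rho(z)=\exp\left(\left(\log\max\{e^{m},v(z)\}\right)^{m}\right),\quad\beta_{k}=\frac{(\log k)^{m}}{k}
\end{align*}
for $z\in\C^{n}$ and integers $k\geq e^{m}$.
The function $v$ is nonnegative, plurisubharmonic and $1$-Lipschitz.
Since $(\log t)^{m}/t$ is decreasing for $t\geq e^{m}$, we have
\begin{align}
\label{equation:weight}
e^{\beta_{k}v(z)}\leq\rho(z)\quad\text{if }v(z)\leq k.
\end{align}
Let $\mu$ be the measure on $\C^{n}$ with density $\rho$.
Let $\cG_{k}$ be the set of holomorphic maps $g:\B_{1}\to\C^{n}$ such that
\begin{align*}
v\circ g\leq k-1\text{ on }\B_{1},\qquad|Jg(0)|^{2}e^{\beta_{k}v(g(0))}\geq k^{2n+2}.
\end{align*}
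The first of our two remaining lemmas says that the images of these maps can be detected by a small number of sets of large measure.

\begin{lemma}
\label{lemma:net}
There is $C=C(n)>0$ such that, for every sufficiently large $k$, there is a family $\cE_{k}$ of at most $\exp(Ck^{n+1})$ compact sets in $\C^{n}$ with the following properties:
\begin{enumerate}
	\item $\mu(E)\geq k^{n+2}/C$ for all $E\in\cE_{k}$, and
	\item for every $g\in\cG_{k}$, the set $g(\{Jg\neq0\})$ contains a member of $\cE_{k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The letter $C$ will denote various constants depending only on $n$.
Set $\varepsilon=e^{-(2n+3)k}$ and $d=(4n+8)k$.
If $g\in\cG_{k}$ and $p$ is its Taylor polynomial of degree $d$ at $0$, then Cauchy's estimates give $|g-p|\leq e^{k}2^{-d}\leq\varepsilon$ on $\overline\B_{1/2}$.
Consequently $v\circ p\leq k$ and $|p|\leq e^{k}$ on $\overline\B_{1/2}$.
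Among these Taylor polynomials, choose a maximal $\varepsilon$-separated family $\cP_{k}$ for the supremum norm on $\overline\B_{1/2}$.
They lie in a normed space of real dimension at most $2n(d+1)^{n}$, so a comparison of volumes shows that
\begin{align*}
\#\cP_{k}\leq(1+2e^{k}/\varepsilon)^{2n(d+1)^{n}}\leq\exp(Ck^{n+1}).
\end{align*}
For $p\in\cP_{k}$, put $Z_{p}=\{z\in\overline\B_{1/4}:|Jp(z)|\geq e^{-k}\}$, and let $\cE_{k}=\{p(Z_{p}):p\in\cP_{k}\}$.

Let us prove (1).
The function $u=|Jp|^{2}e^{\beta_{k}v\circ p}$ is plurisubharmonic, and $u(0)\geq k^{2n+2}$ because $p$ has the same $1$-jet at $0$ as a member of $\cG_{k}$.
For large $k$, we have $u\leq e^{-2k+\beta_{k}k}\leq1$ on $\overline\B_{1/4}\setminus Z_{p}$.
By B\'ezout's theorem, each fiber of $p$ has at most $d^{n}$ points at which $Jp\neq0$.
Using the change of variables formula, \eqref{equation:weight} and the sub-mean value inequality, we obtain
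\begin{align*}
d^{n}\mu(p(Z_{p}))\geq\int_{Z_{p}}|Jp|^{2}\,\rho\circ p\ \der\vol\geq\int_{Z_{p}}u\,\der\vol\geq(k^{2n+2}-1)\vol(\B_{1/4}).
\end{align*}
This gives (1).

For (2), let $g\in\cG_{k}$ and take $p\in\cP_{k}$ with $|g-p|\leq2\varepsilon$ on $\overline\B_{1/2}$.
On $\overline\B_{3/8}$, the first and second derivatives of $p$ are bounded by $Ce^{k}$, and the first derivatives of $g-p$ are bounded by $C\varepsilon$.
Fix $a\in Z_{p}$ and put $\Lambda=\der p_{a}$.
Then $\|\Lambda^{-1}\|\leq\|\Lambda\|^{n-1}/|\det\Lambda|\leq Ce^{nk}$.
Consider the map
\begin{align*}
\chi(z)=z-\Lambda^{-1}(g(z)-p(a))
\end{align*}
on the closed ball of radius $s=e^{-(n+2)k}$ about $a$.
For large $k$, it satisfies
\begin{align*}
\|\der\chi_{z}\|=\|I-\Lambda^{-1}\der g_{z}\|\leq Ce^{nk}(e^{k}s+\varepsilon)\leq\frac{1}{2},\qquad|\chi(a)-a|\leq Ce^{nk}\varepsilon\leq\frac{s}{2}.
\end{align*}
So $\chi$ is a contraction of this ball into itself.
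At its fixed point $z$, we have $g(z)=p(a)$, and $\der g_{z}$ is invertible by the first estimate.
Hence $p(Z_{p})\subset g(\{Jg\neq0\})$.
\end{proof}

The second lemma shows that every nondegenerate entire map, however fast it grows, can be rescaled into these classes.

\begin{lemma}
\label{lemma:rescaling}
Let $f:\C^{n}\to\C^{n}$ be a holomorphic map with $Jf\not\equiv0$.
Then for infinitely many $k$ there are $a\in\C^{n}$ and $\delta>0$ such that $z\mapsto f(a+\delta z)$ belongs to $\cG_{k}$.
\end{lemma}

\begin{proof}
After a translation of the source, we may assume that $Jf(0)\neq0$.
Let $T(r)$ be the mean value of $v\circ f$ over $\B_{r}$.
This is a nondecreasing function of $r$.
Since $v\circ f$ is nonnegative and subharmonic,
\begin{align}
\label{equation:mean}
\sup_{\B_{r+\delta}}v\circ f\leq\left(\frac{r+2\delta}{\delta}\right)^{2n}T(r+2\delta)\quad(r,\delta>0).
\end{align}
Taking $\delta=r$ and noting that $f$ is unbounded, we see that $T(r)\to\infty$.

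As in Borel's growth lemma, there are arbitrarily large $r$ such that
\begin{align*}
T(r+2\delta)\leq2T,\quad\text{where }T=T(r)\text{ and }\delta=r/(\log T)^{2}.
\end{align*}
Otherwise, for large $r_{0}$, the sequence $r_{j+1}=r_{j}(1+2/(\log T(r_{j}))^{2})$ would satisfy $T(r_{j})\geq2^{j+1}$ for all $j$.
It would then be bounded, as $\sum_{j}(j+1)^{-2}<\infty$, which contradicts $T(r_{j})\to\infty$.

Take a large $r$ with this property and put $k=\lceil3T(\log T)^{4n}\rceil$, so that $T\leq k\leq T^{2}$.
By \eqref{equation:mean},
\begin{align*}
\sup_{\B_{r+\delta}}v\circ f\leq2T\left((\log T)^{2}+2\right)^{2n}\leq k-1.
\end{align*}
We also have $\beta_{k}T\geq(\log T)^{4n+2}T/k\geq(\log T)^{2}/4$.
The mean value of $\log|Jf|^{2}+\beta_{k}v\circ f$ over $\B_{r}$ is at least $\log|Jf(0)|^{2}+\beta_{k}T$, so this function is at least as large at some point $a\in\B_{r}$.
Set $g(z)=f(a+\delta z)$.
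Then $v\circ g\leq k-1$ on $\B_{1}$.
Since $\delta\geq(\log T)^{-2}$, we get
\begin{align*}
|Jg(0)|^{2}e^{\beta_{k}v(g(0))}\geq|Jf(0)|^{2}(\log T)^{-4n}e^{(\log T)^{2}/4}\geq T^{4n+4}\geq k^{2n+2}
\end{align*}
if $r$ is large enough.
Thus $g\in\cG_{k}$, and $k\to\infty$ as $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:sharp}]
Let $D$ be a Poisson point process on $\C^{n}$ with intensity $\mu$.
Thus $D$ is almost surely discrete, and for a compact set $E$ the number $\#(D\cap E)$ has the Poisson distribution with mean $\mu(E)$.
By Chebyshev's inequality, the probability that $N(D,2^{j})>2\mu(\overline\B_{2^{j}})$ is at most $1/\mu(\overline\B_{2^{j}})$, which is summable in $j$.
By the Borel--Cantelli lemma, almost surely
\begin{align*}
N(D,r)\leq2\mu(\overline\B_{2r})=O\left(r^{2n}\exp\left((\log\log r)^{4n+2}\right)\right)
\end{align*}
for all large $r$.
By Lemma \ref{lemma:net}, the probability that $D$ misses some member of $\cE_{k}$ is at most $\exp(Ck^{n+1}-k^{n+2}/C)$, which is summable in $k$.
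Hence we can fix a discrete set $D$ which satisfies the above growth estimate and meets every member of $\cE_{k}$ for all large $k$.

Let $f:\C^{n}\to\C^{n}$ be holomorphic with $Jf\not\equiv0$.
By Lemma \ref{lemma:rescaling} and Lemma \ref{lemma:net}, the set $f(\{Jf\neq0\})$ contains a member of $\cE_{k}$ for infinitely many $k$.
Therefore it meets $D$.
\end{proof}

%
%

\section{Proofs of the Corollaries}
\label{section:proof_corollary}

The statement on blowups follows from the first assertion of Theorem \ref{theorem:main}, which lets us deal with one center at a time.

\begin{proof}[Proof of Corollary \ref{corollary:blowup}]
Let $\pi:Y\to\C^{n}\setminus S'$ be the blowup along $S\setminus S'$, and fix $p\in\C^{n}\setminus S'$.
The set $S\setminus\{p\}$ is closed and satisfies the hypotheses of Theorem \ref{theorem:main}.
So there is a domain $\Omega\ni p$ which is biholomorphic to $\C^{n}$ and satisfies $\Omega\cap S\subset\{p\}$.
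The preimage $\pi^{-1}(\Omega)$ is biholomorphic to $\C^{n}$ or to $\Bl_{\{0\}}\C^{n}$, and the latter is covered by $n$ charts biholomorphic to $\C^{n}$.
Thus $Y$ is a union of domains biholomorphic to $\C^{n}$, and Theorem \ref{theorem:dominable} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary:exponent}]
A tame discrete set in $\C^{n}$ has an Oka complement \cite[Theorem 1.6]{Forstneric2002} and an Oka blowup \cite[Proposition 6.4.12]{Forstneric2017}.
Hence (1) implies (2) and (3).
By Theorem \ref{theorem:tame}, all three statements are true for $\alpha\leq2n$.

Suppose that $\alpha>2n$, and let $D$ be the set in Theorem \ref{theorem:sharp}.
It satisfies $N(D,r)=O(r^{\alpha})$.
Let $Y$ be either $\C^{n}\setminus D$ or $\Bl_{D}\C^{n}$, and let $\pi:Y\to\C^{n}$ be the inclusion or the blowdown.
If $Y$ were Oka, we could approximate a local parametrization of $Y\setminus\pi^{-1}(D)$ on a small closed ball by an entire map $F:\C^{n}\to Y$, and $f=\pi\circ F$ would satisfy $Jf\not\equiv0$.
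In the first case $f$ omits $D$.
In the second case $Jf$ vanishes on $f^{-1}(D)$, because $\der\pi$ is singular along the exceptional divisor.
Both cases contradict Theorem \ref{theorem:sharp}.
So (2) and (3) are false, and hence so is (1).
\end{proof}

%
%

\end{document}
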